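\documentclass[12pt]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amssymb,mathrsfs}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Dih}{\mathfrak D}
\newcommand{\OOO}{\mathscr O}
\newcommand{\EEE}{\mathscr E}
\newcommand{\FFF}{\mathscr F}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sy}{\operatorname{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand\labelenumi{\rm (\roman{enumi})}
\numberwithin{equation}{subsection}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{sclaim}[equation]{Claim}
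\theoremstyle{definition}
\newtheorem{notation}[subsection]{Notation}

\begin{document}

\title{Projective quotients by the icosahedral group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the quotient of a projective space by any linear action of the binary icosahedral group is rational. The main step is the rationality of the quotient of the Mukai--Umemura threefold by the octahedral group.
\end{abstract}

\maketitle

\section{Introduction}
The rotations of a regular icosahedron form a copy of the alternating group $\Alt_5$. Its non-trivial double cover $\tilde\Alt_5$ is the binary icosahedral group, and every action of $\Alt_5$ on a complex projective space comes from a representation of $\tilde\Alt_5$. The rationality of the corresponding quotients is a form of Noether's problem. Building on \cite{KV}, \cite{Maeda}, \cite{SB} and \cite{KP92}, Prokhorov obtained the following.

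\begin{theorem}[{\cite[Theorem~1.2 and \S 8]{P24}}]
\label{thm:P}
For a complex representation $V$ of $\tilde\Alt_5$, the variety $V/\tilde\Alt_5$ is rational. So is $\PP(V)/\tilde\Alt_5$, unless possibly $V$ is the irreducible five-dimensional representation $V_5$.
\end{theorem}

The projective statement is the stronger one, because $V/\tilde\Alt_5$ is birational to $\PP(V)/\tilde\Alt_5\times\PP^1$. We remove the exception, and we replace $\CC$ by any field containing the character field of the group.

\begin{theorem}
\label{thm:main}
Let $\Bbbk$ be a field of characteristic zero containing $\sqrt5$, and let $V\ne0$ be any finite-dimensional representation of $\tilde\Alt_5$ over $\Bbbk$. Then $\PP(V)/\tilde\Alt_5$ is rational over $\Bbbk$.
\end{theorem}

The fourfold $\PP(V_5)/\Alt_5$ is birational to the product of a line and the space of relative positions of an icosahedron and an octahedron. We show that this threefold is itself rational.

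\begin{theorem}
\label{thm:OI}
Let $\Alt_5,\Sym_4\subset\SO_3$ be the icosahedral and octahedral groups. Then the double coset variety $\Alt_5\backslash\SO_3/\Sym_4$ is rational over $\QQ(\sqrt5)$.
\end{theorem}

Over $\CC$ this variety is birational to $X^{\mathrm{mu}}/\Sym_4$, where $X^{\mathrm{mu}}$ is the Mukai--Umemura threefold \cite{MU}. It is also birational to the quotient of $\PP^3$ by the primitive group $\Alt_5\times\Sym_4$. Kolpakov-Miroshnichenko and Prokhorov \cite{KP92} proved rationality for the other five pairs of primitive subgroups of $\PGL_2(\CC)$. The remaining pair is recorded as an open question in \cite[\S 2]{P10}. It was known that the product of this threefold with $\PP^2$ is rational \cite[\S 2]{P10}, \cite[\S 8]{P24}.

\begin{corollary}
\label{cor:cosets}
For all finite subgroups $\Gamma_1,\Gamma_2\subset\PGL_2(\CC)$, the variety $\Gamma_1\backslash\PGL_2(\CC)/\Gamma_2$ is rational. In particular, $X^{\mathrm{mu}}/\Gamma$ is rational for every finite subgroup $\Gamma\subset\PGL_2(\CC)$.
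\end{corollary}

In Section~\ref{sect:quartic} we show that the quotient of $\Alt_5\backslash\SO_3$ by the Klein four-group is birational to an explicit quartic threefold. In Section~\ref{sect:cubic} we divide this quartic by $\Sym_3$ and find a pencil of cubic surfaces on the quotient. The fixed curve of a $3$-cycle gives a rational double point on the generic member, and Theorem~\ref{thm:OI} follows. Theorem~\ref{thm:main} and Corollary~\ref{cor:cosets} are deduced in Section~\ref{sect:main}. In Section~\ref{sect:S5} we prove a companion result, which needs no square root.

\begin{theorem}
\label{thm:S5}
Let $W\neq 0$ be a finite-dimensional representation of $\Sym_5$ over any field $\Bbbk$ of characteristic zero. Then $\PP(W)/\Sym_5$ is rational over $\Bbbk$.
\end{theorem}

Complex quotients by $\Sym_5$ were studied by Shepherd-Barron \cite{SB}. Theorem~\ref{thm:S5} implies that $\QQ(x_1,\dots,x_6)^{\PGL_2(\mathbf F_5)}$ is rational over $\QQ$, a case left open in \cite{KWZ}. Noether's problem for the natural permutation representations of alternating groups was recently solved over all fields \cite{STZ}; that result does not cover $\PP(V_5)$. We do not know whether Theorem~\ref{thm:main} holds when $\sqrt5\notin\Bbbk$.

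\section{Preliminaries}

\begin{notation}
The ground field $\Bbbk$ has characteristic zero and, except in Section~\ref{sect:S5}, contains $\sqrt5$. We write $\approx$ for birational equivalence over $\Bbbk$, and $\PP(V)$ for the space of lines in $V$. As in \cite{P24}, the complex irreducible representations of $\Alt_5$ are $V_1$, $V_3$, $V_3'$, $V_4'$, $V_5$. The faithful irreducible representations of $\tilde\Alt_5$ are $V_2$, $V_2'$, $V_4=\Sy^3(V_2)$ and $V_6=V_2\otimes V_3'$.

Let $\tilde G$ be a central extension of a finite group $G$ by $\{\pm1\}$. A representation of $\tilde G$, or a $\tilde G$-equivariant vector bundle on a $G$-variety, is \emph{even} if $-1$ acts trivially and \emph{odd} if it acts as $-\mathrm{id}$.
\end{notation}

The first part of the next lemma is the standard no-name lemma (see e.g.\ \cite[\S 3]{CTS}).

\begin{lemma}
\label{lemma:noname}
Let $G$ act faithfully on an irreducible variety $B$.
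\begin{enumerate}
\item If $\EEE$ is an even bundle of rank $m$ on $B$, then $\EEE/G\approx B/G\times\Aff^m$ and $\PP(\EEE)/G\approx B/G\times\PP^{m-1}$.
\item Let $U$ be an odd representation such that $G$ acts faithfully on $\PP(U)$, and let $\EEE$ be an odd bundle on $B$ of rank divisible by $\dim U$. Then $\PP(\EEE)/G\approx(B\times\PP(U))/G\times\PP^m$ for some $m\ge0$. If moreover $B=\PP(W)$ with $W$ even, then $\PP(\EEE)/G\approx\PP(U)/G\times\PP^{m'}$ for some $m'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The generic fibers of bundles of a given parity are modules over a crossed product algebra of the Galois extension $\Bbbk(B)/\Bbbk(B)^G$. This algebra is simple, so bundles of the same parity and rank are equivariantly isomorphic over an open set. This gives (i).

In (ii) we may therefore replace $\PP(\EEE)$ by $B\times\PP(U^{\oplus l})$. Now $\PP(U^{\oplus l})$ is birational to the total space of the even bundle $U^{\oplus(l-1)}\otimes\OOO(1)$ on $\PP(U)$, and (i) applies. For the last assertion apply (i) to the bundle $W\otimes\OOO$ on $\PP(U)$.
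\end{proof}

\section{The quotient by the Klein four-group}
\label{sect:quartic}

\begin{notation}
Put $\phi=(1+\sqrt5)/2$, and let $v_1,\dots,v_6$ be the vectors
\[
(0,\pm1,\phi),\qquad(\phi,0,\pm1),\qquad(\pm1,\phi,0).
\]
The points $\pm v_j$ are the vertices of an icosahedron, whose rotation group is $\Alt_5\subset\SO_3(\Bbbk)$. Let $\Sym_4\subset\SO_3$ be the group of monomial matrices, and let $D\subset\Alt_5\cap\Sym_4$ be the group of diagonal ones. The group $\Alt_5$ acts on $\SO_3$ from the left and $\Sym_4$ from the right. The action of $\Alt_5\times\Sym_4$ is faithful.

Denote the columns of an element of $\SO_3$ by $u_1,u_2,u_3$. Put $w_{ji}=(v_j\cdot u_i)^2/(1+\phi^2)$ and
\[
n_i=-\frac{40}{\phi^{3}}\prod_{j=1}^6(v_j\cdot u_i),\qquad
x=\frac{50}{3}\sum_{j=1}^6(w_{j1}-w_{j2})(w_{j2}-w_{j3})(w_{j3}-w_{j1}).
\]
These functions are invariant under $\Alt_5\times D$; for $n_i$ we use that $\Alt_5$ has no non-trivial characters. The group $\Sym_4/D=\Sym_3$ permutes the $n_i$ and multiplies $x$ by the sign. We obtain a morphism
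\[
\mu=(n_1,n_2,n_3,x)\colon\SO_3\longrightarrow\Aff^4 .
\]
\end{notation}

\subsection{Polynomial identities}
In this subsection $n_1,n_2,n_3,x$ are independent variables. Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in the $n_i$, and put
\[
p=e_1/2,\qquad k=p-4,\qquad\delta=(n_1-n_2)(n_2-n_3)(n_3-n_1).
\]
Define
\begin{align*}
F_1&=x^2+e_2-9k^2-16k,\qquad F_2=x^2+k^2(k-1),\qquad F_3=e_3,\\
H&=2F_2-3F_1-2p^3,\qquad T=\delta-xH,\\
N&=3F_1^2+(52k^2-32k)F_1+32(7k+8)F_2-(36k-32)F_3,\\
M&=\tfrac12F_1^3+320F_2^2-176F_2F_3-27F_3^2+(112k-512)F_1F_2\\
&\qquad+(192-18k)F_1F_3+(13k^2-64k+256)F_1^2,\\
\Psi&=4xT-N .
\end{align*}
Expanding, we see that $\Psi$ is an $\Sym_3$-invariant polynomial of degree four:
\begin{equation}
\label{eq:Psi}
\begin{aligned}
\Psi={}&x^4+(6e_2-2p^2+112p-160)x^2+4\delta x+(36p-176)e_3-3e_2^2\\
&+(2p^2+112p-480)e_2+p^4-368p^3+3296p^2-8960p+6400 .
\end{aligned}
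\end{equation}
We need three consequences of these definitions.

First, $x^2=F_2+k^2(1-k)$, $e_2=kp^2+F_1-F_2$ and
\[
\delta^2=4e_2^2(p^2-e_2)+4p(9e_2-8p^2)e_3-27e_3^2 .
\]
Thus $\delta^2$ is a cubic polynomial in $F_1,F_2,F_3$ over $\Bbbk[k]$. Comparing coefficients gives
\begin{equation}
\label{eq:disc}
\delta^2=x^2H^2+\tfrac12HN+M,\qquad\text{equivalently}\qquad T^2=M-\tfrac12H\Psi .
\end{equation}

Second, on the hyperplane $n_3=0$ put $w=(n_1-n_2)/2$ and take the affine coordinates
\[
y_1=(x-w)/4,\qquad y_2=5-p,\qquad y_3=(5x-w)/4 .
\]
With $q_0=y_2-y_1^2$, $q_1=y_3-y_1y_2$ and $q_2=y_1y_3-y_2^2$ we have
\begin{equation}
\label{eq:scroll}
\Psi|_{n_3=0}=64\,(5q_1^2-4q_0q_2-16q_0^2).
\end{equation}
Indeed, both sides are equal to
\[
x^4+(4p^2-6w^2+112p-160)x^2+8w(w^2-p^2)x-3w^4+(4p^2-112p+480)w^2-256(p-5)^2(p-1).
\]

Third, on the plane $n_1=n_2=n_3$ we have
\begin{equation}
\label{eq:plane}
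\Psi=(x^2+3p^2+56p-80)^2-\tfrac{16384}{27}\,p^3 .
\end{equation}
Therefore the hypersurface $Z=\{\Psi=0\}\subset\Aff^4$ contains the curve $C$ given by
\begin{equation}
\label{eq:C}
n_1=n_2=n_3=2\tau^2,\qquad x^2=-(\tau-2)^2(27\tau^2-20\tau-20).
\end{equation}
On $C$ we have $p=3\tau^2$ and $128\tau^3=x^2+3p^2+56p-80$, so $\tau\in\bar\Bbbk(p,x)$. Since $x^2$ is not a square in $\bar\Bbbk(\tau)$, the function $x$ has degree four over $\bar\Bbbk(p)$. Hence the polynomial \eqref{eq:plane} is absolutely irreducible. So is $\Psi$, because it is monic in $x$.

\begin{proposition}
\label{prop:quartic}
The map $\mu$ induces an $\Sym_3$-equivariant birational map $\Alt_5\backslash\SO_3/D\dashrightarrow Z$.
\end{proposition}

\begin{proof}
Everything is defined over $\QQ(\sqrt5)$ and the assertion is geometric, so we may work over $\CC$ with $\sqrt5>0$. Let $R(\theta)$ be the rotation through $\theta$ about the third coordinate axis. Let $\Lambda\subset\SO_3$ be the curve formed by these rotations, and put $\iota=R(\pi)\in\Alt_5\cap D$.

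\begin{sclaim}
\label{claim:cubic}
With $\gamma=\sqrt5\cos2\theta$ we have
\[
\mu(R(\theta))=\big((\gamma-1)(\gamma^2-5),\ -(\gamma+1)(\gamma^2-5),\ 0,\ \gamma^3-\gamma\big).
\]
Thus $(y_1,y_2,y_3)=(\gamma,\gamma^2,\gamma^3)$ at this point, and $F_1,F_2,F_3,T$ vanish there.
\end{sclaim}

\begin{proof}
For $u=(a,b,c)$ we have
\begin{equation}
\label{eq:prod}
\textstyle\prod_j(v_j\cdot u)=(\phi^2c^2-b^2)(\phi^2a^2-c^2)(\phi^2b^2-a^2).
\end{equation}
For $u_1=(\cos\theta,\sin\theta,0)$ we have $a^2b^2=(5-\gamma^2)/20$ and $\phi^2b^2-a^2=\phi(1-\gamma)/2$. This gives $n_1$. Replacing $\theta$ by $\theta+\pi/2$ gives $n_2$, and clearly $n_3=0$.

Put $h_j=\sqrt5\,w_{j3}$ and $d_j=\sqrt5\,(w_{j1}-w_{j2})$. Since $w_{j1}+w_{j2}+w_{j3}=1$, we have
\[
x=\tfrac{\sqrt5}{6}\textstyle\sum_j d_j\big(d_j^2-(3h_j-\sqrt5)^2\big).
\]
The six pairs $(h_j,d_j)$ are $(\phi,-\phi^{-1}\cos2\theta)$ and $(\phi^{-1},\phi\cos2\theta)$, each taken twice, and $(0,-\cos2\theta\pm2\sin2\theta)$. Hence
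\[
\textstyle\sum d_j=\sum h_jd_j=0,\quad\sum h_j^2d_j=-2\cos2\theta,\quad\sum d_j^3=30\cos^32\theta-24\cos2\theta ,
\]
and $x=\gamma^3-\gamma$. The last assertion follows from $k=1-\gamma^2$, $x=-k\gamma$, $e_2=kp^2$ and $\delta=2\gamma kp^3$.
\end{proof}

\begin{sclaim}
\label{claim:scroll}
The function $\Psi\circ\mu$ vanishes on the surfaces $\{v_j\cdot u_i=0\}$.
\end{sclaim}

\begin{proof}
By symmetry it suffices to treat $v\cdot u_3=0$, where $v=(1,\phi,0)$. Let $R_v(\psi)$ be the rotation through $\psi$ about $v$. The elements $R_v(\psi)R(\theta)$ are Zariski dense in this surface.

Fix $\theta$. The coordinates of $\mu(R_v(\psi)R(\theta))$ are trigonometric polynomials in $\psi$ of degree at most six. They have period $2\pi/5$, because $R_v(2\pi/5)\in\Alt_5$. They are even, because $\iota R_v(\psi)R(\theta)\iota=R_v(-\psi)R(\theta)$. Hence each has the form $a+b\cos5\psi$. So the point $\mu(R_v(\psi)R(\theta))$ is an affine combination of its values at $\psi=0$ and $\psi=\pi$.

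Let $\theta_0=\arctan\phi$. Then $R_v(\pi)R(\theta)=R(2\theta_0-\theta)\diag(1,-1,-1)$ and $\cos4\theta_0=-3/5$. By Claim~\ref{claim:cubic} the two values are points of the twisted cubic, with parameters
\[
\gamma=\sqrt5\cos2\theta,\qquad\gamma'=\sqrt5\cos(4\theta_0-2\theta).
\]
The identity $\cos^2a+\cos^2b-2\cos a\cos b\cos(a+b)=\sin^2(a+b)$ gives
\[
5(\gamma+\gamma')^2-4\gamma\gamma'-16=0 .
\]
On the secant line through these two points we have $q_1=(\gamma+\gamma')q_0$ and $q_2=\gamma\gamma'q_0$. Now the claim follows from \eqref{eq:scroll}.
\end{proof}

\begin{sclaim}
We have $\Psi\circ\mu=0$.
\end{sclaim}

\begin{proof}
Identify $\SO_3$ with the complement of the norm quadric $|q|^2=0$ in the space $\PP^3$ of quaternions. Let $\FFF_d$ be the space of functions $f(q)/|q|^{2d}$, where $f$ is a form of degree $2d$. The matrix entries lie in $\FFF_1$, so $n_i,x\in\FFF_6$ and $\Psi\circ\mu\in\FFF_{24}$. The equations $v_j\cdot u_i=0$ define eighteen distinct smooth quadrics in $\PP^3$. By Claim~\ref{claim:scroll},
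\[
\Psi\circ\mu=n_1n_2n_3\cdot\ell,\qquad \ell\in\FFF_6 ,
\]
and $\ell$ is invariant under $\Alt_5\times\Sym_4$.

As an $\SO_3\times\SO_3$-module, $\FFF_6=\bigoplus_{l=0}^6\Sy^{2l}(V_2)\otimes\Sy^{2l}(V_2)$. The group $\Alt_5$ has no invariant binary forms of degree $2,4,\dots,10$. Each of $\Alt_5$ and $\Sym_4$ has a one-dimensional space of invariants of degree $12$. So the invariants in $\FFF_6$ are spanned by $1$ and $p$, and $\ell=a+bp$.

Conjugation by $\iota$ fixes $\Lambda$ pointwise and acts as $-1$ on its normal bundle. Hence an $(\Alt_5\times D)$-invariant function that vanishes on $\Lambda$ does so to order at least two. This applies to $F_1,F_2,F_3,T$. By \eqref{eq:disc} we have $H\Psi=2(M-T^2)$, and $H=-2p^3$ is not identically zero on $\Lambda$. Thus $\Psi\circ\mu$ vanishes to order at least four along $\Lambda$. On the other hand, $n_1n_2n_3$ vanishes there to order exactly two by \eqref{eq:prod}. Hence $\ell|_\Lambda=0$. Since $p=5-\gamma^2$ is not constant on $\Lambda$, we get $\ell=0$.
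\end{proof}

It remains to compute the degree of $\mu$. Let $\theta_1,\theta_2,\theta_3$ be exponential coordinates at the identity. By \eqref{eq:prod} the lowest terms of $n_1,n_2,n_3$ are, up to a common non-zero factor,
\[
\phi^2\theta_2^2-\theta_3^2,\qquad\phi^2\theta_3^2-\theta_1^2,\qquad\phi^2\theta_1^2-\theta_2^2 .
\]
They are algebraically independent because $\phi^6\ne1$. So $\mu\colon\SO_3\to Z$ is dominant, of some degree $d$. This degree is divisible by $|\Alt_5\times D|=240$.

The map $\mu$ is given by forms of degree $12$ on $\PP^3$. The preimage of a general line in $\Aff^4$ consists of $4d$ points, which are isolated common zeros of three such forms. B\'ezout's theorem gives $4d\le12^3$, that is, $d\le432$. Hence $d=240$.
\end{proof}

\section{The quotient $\Alt_5\backslash\SO_3/\Sym_4$}
\label{sect:cubic}

We prove Theorem~\ref{thm:OI} by constructing a transcendence basis of $K=\Bbbk(\SO_3)^{\Alt_5\times\Sym_4}$. By Proposition~\ref{prop:quartic} we have $K=\Bbbk(Z)^{\Sym_3}$.

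\begin{lemma}
\label{lemma:K}
We have $K=\Bbbk(k,F_1,F_2,F_3)$. These generators satisfy the equation
\[
P:=N^2-16XM=0,\qquad\text{where }X=F_2+k^2(1-k).
\]
The hypersurface $\{P=0\}\subset\Aff^4$ is singular along the image of the curve $C$.
\end{lemma}

\begin{proof}
The field $K_0=\Bbbk(k,F_1,F_2,F_3)\subset K$ contains $e_1,e_2,e_3$ and $x^2=X$. Since $\Psi=0$, it also contains $x\delta=N/4+XH$. Hence $\Bbbk(Z)=K_0(n_1,n_2,n_3)$ has degree at most six over $K_0$, and $K=K_0$. On $Z$ we have $4xT=N$ and, by \eqref{eq:disc}, $T^2=M$. Thus $P=0$.

Let $\Delta$ denote $\delta^2$, written as a polynomial in $k,F_1,F_2,F_3$. By \eqref{eq:disc},
\[
P=(N+4XH)^2-16X\Delta .
\]
On $C$ we have $N+4XH=4x\delta=0$. The discriminant of a cubic polynomial vanishes together with its first derivatives at a polynomial with a triple root. So $P$ and its first derivatives vanish on the image of $C$.
\end{proof}

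\subsection{A pencil of cubic surfaces}
From \eqref{eq:C} we find that on $C$
\begin{equation}
\label{eq:onC}
\begin{gathered}
k=3\tau^2-4,\qquad F_1=32\tau^3(4-3\tau),\qquad F_2=\tau^3(4-3\tau)^2(3\tau+8),\\
F_3=8\tau^6,\qquad T=128\tau^3x .
\end{gathered}
\end{equation}
In particular, $F_1$ and $T$ are non-zero on $Z$. Consider the following elements of $K$:
\[
r=\frac{xF_1}{T},\qquad s=\frac{F_2}{F_1},\qquad t=\frac{F_3}{F_1}.
\]
On $C$ we have $r=1-3\tau/4$, so $r$ is not constant. By \eqref{eq:onC} the restrictions of $k,s,t$ to $C$ are
\[
k_0=\frac{16}{3}(1-r)^2-4,\qquad s_0=\frac{r(3-r)}{2},\qquad t_0=\frac{4(1-r)^3}{27r}.
\]

\begin{proposition}
\label{prop:basis}
The field $K$ is the function field of a cubic surface over $\Bbbk(r)$ with a double point at $(k,s,t)=(k_0,s_0,t_0)$. Moreover,
\[
K=\Bbbk\left(r,\ \frac{s-s_0}{k-k_0},\ \frac{t-t_0}{k-k_0}\right).
\]
\end{proposition}

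\begin{proof}
Put
\begin{align*}
A&=52k^2-32k+32(7k+8)s-(36k-32)t,\\
B&=320s^2-176st-27t^2+(112k-512)s+(192-18k)t+13k^2-64k+256,
\end{align*}
and $h=F_1/2+B$. Then
\[
N=F_1(3F_1+A),\qquad M=F_1^2h,\qquad X=sF_1+k^2(1-k).
\]
In $K$ we have $h=(T/F_1)^2$, and therefore
\begin{equation}
\label{eq:two}
4rh=3F_1+A,\qquad r^2h=X .
\end{equation}
Let $Y\subset\Aff^5$ be the locally closed subscheme, in the coordinates $r,k,s,t,F_1$, defined by \eqref{eq:two} and $F_1h(2r-3)\neq0$. The generic points of $Z$ and of $C$ both map to $Y$.

The first equation of \eqref{eq:two} can be solved for $r$. The second then becomes $(3F_1+A)^2=16hX$. Thus $Y$ is isomorphic to an open subscheme of $\{P=0\}$.

On the other hand, \eqref{eq:two} can be written as
\[
(2r-3)F_1=A-4rB,\qquad(2s-r^2)F_1=2r^2B+2k^2(k-1).
\]
Solving the first equation for $F_1$, we see that $K=\Bbbk(r,k,s,t)$. We also see that $Y$ is isomorphic to an open subscheme of the hypersurface $\{Q=0\}\subset\Aff^4$, where
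\[
Q=(2s-r^2)A+2r(3r-4s)B-2(2r-3)k^2(k-1).
\]
By Lemma~\ref{lemma:K} this hypersurface is singular along the image of $C$.

Regard $Q$ as a cubic polynomial in $k,s,t$ over $\Bbbk(r)$. We have shown that $Q$ and its first derivatives vanish at $(k_0,s_0,t_0)$. At this point
\[
\partial^2Q/\partial t^2=-108r(3r-4s_0)=-108r^2(2r-3)\ne0 ,
\]
so the multiplicity is exactly two.

Let $Q_3$ be the cubic part of $Q$. It is congruent to $-2(2r-3)k^3$ modulo $s$, so any linear factor of $Q_3$ is proportional to $k-\lambda s$ for some $\lambda$. But $Q_3(\lambda s,s,t)$ contains the term $216rst^2$ and hence is not zero. Thus $Q_3$ and $Q$ are absolutely irreducible. Since $K$ has transcendence degree two over $\Bbbk(r)$, it is the function field of the cubic surface $Q=0$. The projection from the double point is birational, and this gives the stated generators.
\end{proof}

Taking $\Bbbk=\QQ(\sqrt5)$ we obtain Theorem~\ref{thm:OI}.

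\section{Proof of Theorem~\ref{thm:main}}
\label{sect:main}

\begin{proposition}
\label{prop:V5}
The variety $\PP(V_5)/\Alt_5$ is rational.
\end{proposition}

\begin{proof}
Realize $V_5$ as the space of traceless symmetric $3\times3$ matrices, and let $\mathfrak t\subset V_5$ be the two-dimensional space of diagonal ones. Consider the map
\[
\SO_3\times\PP(\mathfrak t)\longrightarrow\PP(V_5),\qquad(g,[\lambda])\longmapsto[g\lambda g^{-1}] .
\]
A general symmetric matrix has an orthonormal eigenbasis, unique up to order and signs. So the map is dominant and its general fibers are $\Sym_4$-orbits. By Lemma~\ref{lemma:noname}(i),
\[
\PP(V_5)/\Alt_5\approx\big(\SO_3\times\PP(\mathfrak t)\big)/(\Alt_5\times\Sym_4)\approx(\Alt_5\backslash\SO_3/\Sym_4)\times\PP^1 .
\]
Now apply Theorem~\ref{thm:OI}.
\end{proof}

Over $\CC$, Theorem~\ref{thm:main} follows from this proposition and Theorem~\ref{thm:P}. We now treat an arbitrary field $\Bbbk\ni\sqrt5$.

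\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Case: $V$ is even and irreducible.}
All irreducible representations of $\Alt_5$ are defined over $\Bbbk$. On $V_3$ and $V_3'$ the group $\Alt_5\times\{\pm1\}$ acts as a reflection group, so the quotient is a weighted projective plane. The case of $V_5$ is Proposition~\ref{prop:V5}.

For $V_4'$ we use the fibration of \cite[\S 4]{P24}. The space $\PP(V_4')$ parametrizes five ordered points of $\Aff^1$ up to affine transformations, so it is birational to $\overline M_{0,6}$. Forgetting the point at infinity gives a rational curve fibration over the quintic del Pezzo surface $S=\overline M_{0,5}$. Its five sections form an invariant divisor of odd degree on the fibers. Hence $\PP(V_4')/\Alt_5\approx S/\Alt_5\times\PP^1$.

By \cite[Theorem~6.1]{P24} the surface $S/\Alt_5$ is geometrically isomorphic to $\PP(1,1,3)$. Its minimal resolution is therefore a ruled surface with a section over a conic. This conic has a $\Bbbk$-point, since $S$ is rational. So $S/\Alt_5$ is rational.

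\smallskip
\emph{Case: $V$ is odd and irreducible.}
Let $\HH$ be the quaternion algebra $(-1,-1)$ over $\Bbbk$. Since $\sqrt5\in\Bbbk$, we have $\tilde\Alt_5\subset\HH^\times$.

Suppose first that $\HH$ splits. Then $V$ is one of $V_2,V_2',V_4,V_6$. In the first two cases the quotient is $\PP^1$. For $V_4=\Sy^3(V_2)$, send a binary cubic to its Hessian. For $V_6=V_2\otimes V_3'$, send a tensor to the plane that it spans in $V_3'$. The general fibers of these maps are open subsets of linear subspaces. So $\PP(V)$ is equivariantly birational to $\PP(\EEE)$, where $\EEE$ is an odd bundle of rank $2$ or $4$ over the projectivization of a three-dimensional even representation. By Lemma~\ref{lemma:noname}(ii), $\PP(V)/\Alt_5\approx\PP(V_2)/\Alt_5\times\PP^m$, which is rational.

Now suppose that $\HH$ is a division algebra. Let $U=\HH$, with $\tilde\Alt_5$ acting by left multiplication. Then $\PP(U)/\Alt_5\approx\Alt_5\backslash\SO_3$. The closure of the orbit of the sextic \eqref{eq:prod}, taken modulo $a^2+b^2+c^2$ and up to scalars, is a compactification of this variety over $\Bbbk$. Geometrically it is $X^{\mathrm{mu}}$, a smooth prime Fano threefold of genus $12$ \cite{MU}. Any such threefold with a $\Bbbk$-point is rational over $\Bbbk$ \cite[Theorem~1.1]{KuP}. This settles the case of $U$ and of its twist by an outer automorphism.

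The other two odd irreducible representations are $U\otimes V_3'$ and the complement of $U$ in $U\otimes V_3$. Each is a right $\HH$-vector space, of dimension $m=3$ or $m=2$. Let $B$ be the variety of $\HH$-lines in $V$. It is rational, and $\Alt_5$ acts on it faithfully. The space $\PP(V)$ is birational to the projectivization of the tautological bundle on $B$, which is odd of rank four. By Lemma~\ref{lemma:noname}(ii),
\[
\PP(V)/\Alt_5\approx(B\times\PP(U))/\Alt_5 .
\]
The bundle $V\otimes\OOO(1)$ on $\PP(U)$ is even. Its generic fiber descends to a right module over $\HH\otimes L$, where $L=\Bbbk(\PP(U))^{\Alt_5}$. This module has dimension $4m$ over $L$, so it is free. Hence $(B\times\PP(U))/\Alt_5\approx B\times\PP(U)/\Alt_5$, which is rational.

\smallskip
\emph{Case: $V$ is reducible.}
We may assume that the action is non-trivial. If $V$ is even or odd, write $V=V'\oplus V''$ with $V'$ irreducible and non-trivial. Then $\PP(V)$ is birational to the total space of the even bundle $V''\otimes\OOO(1)$ on $\PP(V')$, and Lemma~\ref{lemma:noname}(i) applies.

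Otherwise $V=V^+\oplus V^-$, with $V^+\neq0$ even and $V^-\neq0$ odd. Then $\PP(V)/\{\pm1\}$ is birational to the total space of the even line bundle $\OOO(2,-2)$ on $\PP(V^+)\times\PP(V^-)$. Applying Lemma~\ref{lemma:noname}(i) twice, we get $\PP(V)/\tilde\Alt_5\approx\PP(V^-)/\Alt_5\times\PP^{\dim V^+}$.
\end{proof}

\subsection{Double cosets}
Here $\Bbbk=\CC$. Recall that $X^{\mathrm{mu}}$ is an equivariant compactification of $\PGL_2/\Alt_5$.

\begin{proof}[Proof of Corollary~\ref{cor:cosets}]
Inversion in $\PGL_2$ interchanges the roles of $\Gamma_1$ and $\Gamma_2$. Suppose that both groups are among $\Alt_4,\Sym_4,\Alt_5$. The pair $\{\Alt_5,\Sym_4\}$ is covered by Theorem~\ref{thm:OI}, and the other five pairs by \cite{KP92} (see \cite[\S 2]{P10}). So we may assume that $\Gamma_2$ is cyclic or dihedral.

If $\Gamma_2$ is cyclic, it lies in a Borel subgroup $B$. The map $\Gamma_1\backslash\PGL_2\to\Gamma_1\backslash\PP^1$ is generically a $B$-torsor, and it is generically trivial since $B$ is connected and solvable. Hence our variety is birational to $\PP^1\times B/\Gamma_2$. The surface $B/\Gamma_2$ is unirational, hence rational.

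If $\Gamma_2$ is dihedral of order $2m$, let $\EEE$ be the rank two bundle on an open subset of $\PP(\Sy^2(V_2))$ whose fiber over $[l_1l_2]$ is $\langle l_1^m,l_2^m\rangle$. The open $\PGL_2$-orbit in $\PP(\EEE)$ is $\PGL_2/\Gamma_2$. By Lemma~\ref{lemma:noname}, the quotient $\PP(\EEE)/\Gamma_1$ is birational to $\PP^2/\Gamma_1\times\PP^1$ for $m$ even, and to $\PP^1/\Gamma_1\times\PP^2$ for $m$ odd. Both varieties are rational.
\end{proof}

\section{Quotients by $\Sym_5$}
\label{sect:S5}

In this section $\Bbbk$ is any field of characteristic zero. Up to twisting by the sign, the faithful irreducible representations of $\Sym_5$ are $W_4,W_5,W_6$. All of them are defined over $\QQ$.

\begin{proposition}
\label{prop:W5}
The variety $\PP(W_5)/\Sym_5$ is rational.
\end{proposition}

\begin{proof}
We have $\Sy^2(W_4)=\Bbbk\oplus W_4\oplus W_5$, so $W_5$ is the space of quadrics through five general points of $\PP^3$. Hence $\PP(W_5)/\Sym_5$ is birational to the space of unordered quintuples of points on $\PP^1\times\PP^1$, modulo $\Aut(\PP^1\times\PP^1)$.

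Five general points lie on a unique curve of bidegree $(1,2)$ and on a unique curve of bidegree $(2,1)$. They form the whole intersection of these two curves. So we may replace quintuples by pairs of curves. Each curve is a double cover of one factor and projects isomorphically to the other. Placing the ramification points at $0$ and $\infty$, we bring the pair to the form
\[
y^2=a\,\frac{x-\xi_1}{x-\xi_2},\qquad x^2=b\,\frac{y-\eta_1}{y-\eta_2}.
\]
This form is unique up to the action of $\mathbb G_m^2\rtimes\Dih_4$. The group $\Dih_4$, of order eight, is generated by $x\mapsto1/x$, $y\mapsto1/y$ and $x\leftrightarrow y$.

The field of invariants of the torus is freely generated by
\[
\lambda_1=\frac{b}{\xi_1\xi_2},\qquad\lambda_2=\frac{\eta_1}{\eta_2}\lambda_1,\qquad
\nu_1=\frac{a}{\eta_1\eta_2},\qquad\nu_2=\frac{\xi_1}{\xi_2}\nu_1 .
\]
The involution $x\mapsto1/x$ sends $(a,b,\xi_1,\xi_2,\eta_1,\eta_2)$ to $(a\xi_1/\xi_2,\,1/b,\,1/\xi_1,\,1/\xi_2,\,\eta_2,\,\eta_1)$. So it inverts $\lambda_1,\lambda_2$ and interchanges $\nu_1$ and $\nu_2$. The involution $x\leftrightarrow y$ interchanges $\lambda_i$ and $\nu_i$.

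Thus $\Dih_4$ acts linearly in the coordinates $\lambda_i'=(1-\lambda_i)/(1+\lambda_i)$ and $\nu_i'=(1-\nu_i)/(1+\nu_i)$. On the span of $\lambda_1'+\lambda_2'$ and $\nu_1'+\nu_2'$ it acts faithfully as a reflection group. By Lemma~\ref{lemma:noname}(i) the quotient is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:S5}]
If $W$ is a sum of characters, the group acts through a linear involution and the assertion is clear. Otherwise Lemma~\ref{lemma:noname}(i) reduces it to the case where $W$ is faithful and irreducible. We have $\PP(W_4)/\Sym_5=\PP(2,3,4,5)$, and $W_5$ is covered by Proposition~\ref{prop:W5}.

The quadrics through the quintic del Pezzo surface in $\PP(W_6)$ define an equivariant dominant map $\PP(W_6)\dashrightarrow\PP(W_5)$ whose general fibers are lines \cite[Proposition~9]{SB}. By Lemma~\ref{lemma:noname}(i), $\PP(W_6)/\Sym_5\approx\PP(W_5)/\Sym_5\times\PP^1$.
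\end{proof}

\end{document}
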